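\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Compact}{\mathfrak{K}}
\newcommand{\cb}{\mathrm{cb}}
\renewcommand{\phi}{\varphi}
\let\epsilon\varepsilon
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{A geometric local adjoint for parabolic induction over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P=LN$ be a parabolic subgroup of a reductive group $G$. For real groups, Clare, Crisp and Higson deduced from the classification of tempered representations that the parabolic induction correspondence $C^*_r(G/N)$ has a local adjoint, and they asked for a more geometric construction. We shall give one, valid over every local field. It combines the asymptotics of functions on $G$ with the inverse of a Radon transform, and it uses neither the classification nor the Plancherel formula. The inner product that we obtain is the least possible. The distortion of the resulting local adjunction is $[W_G:W_L]^{1/2}$, and we shall prove that this is optimal for every $G$ and $P$.
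\end{abstract}

\section{Introduction}

Let $G$ be the group of rational points of a connected reductive group over a local field, and let $P=LN$ be a parabolic subgroup. Parabolic induction of tempered unitary representations is tensor product with a correspondence $F=C^*_r(G/N)$ from $A=C^*_r(G)$ to $B=C^*_r(L)$; see \cite{Clare,CCH1,GMS}. A correspondence $E$ from $B$ to $A$ is a \emph{local adjoint} of $F$ if there are continuous linear isomorphisms
\[
\Phi_{X,Y}\colon \Compact_B(X\otimes_AF,Y)\stackrel\cong\longrightarrow\Compact_A(X,Y\otimes_BE),
\]
natural in the Hilbert modules $X$ and $Y$.

Clare, Crisp and Higson introduced this notion, and proved that $F$ has a local adjoint when $G$ is a real group \cite[Theorem 5.1]{CCH2}. Their proof starts from the description of $A$, $B$ and $F$ in \cite{CCH1}, which rests on the classification theorems of Harish-Chandra and Langlands. At the end of \cite{CCH2} they pose the problem of constructing the local adjoint more geometrically, with less dependence on representation theory.

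In this paper we shall give such a construction. The task is to define an $A$-valued inner product on the conjugate bimodule $F^*$, or equivalently a suitable map $\psi\colon\Compact_B(F,F)\to A$. We shall describe its transpose. A tempered matrix coefficient $\phi$ on $G$ has an asymptotic part $\phi_P$, which lives on $(G/N\times G/\bar N)/L$, where $\bar N$ is opposite to $N$. Functionals on $\Compact_B(F,F)$, on the other hand, are kernels on $(G/N\times G/N)/L$. The two spaces are linked by the Radon transform $J$ that integrates over the cosets of $\bar N$, and our formula is
\begin{equation}\label{eq-intro}
\phi\circ\psi=J^{-1}\phi_P
\end{equation}
for the coefficients of a dense set of tempered representations. Most of the work lies in showing that $\psi$ takes values in $A$.

Our main result, Theorem~\ref{thm-main}, is that (\ref{eq-intro}) defines a local adjoint over every local field, in any characteristic, and that
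\[
\|\Phi_{X,Y}\|_\cb\le [W_G:W_L]^{1/2}\qquad\text{and}\qquad\|\Phi_{X,Y}^{-1}\|_\cb\le1 ,
\]
where $W_G$ and $W_L$ are the relative Weyl groups. No local adjunction has a smaller product of bounds. Moreover the inner product is canonical: it is the least one whose norm dominates the norm of $F$. For comparison, the argument in \cite{CCH2} bounds the product by $|W_G|^{1/2}$. For the Levi subgroup $GL(n{-}1)\times GL(1)$ of $GL(n)$ this is $\sqrt{n!}$, whereas the optimal value is $\sqrt n$.

The representation theory that we need is collected in Section~\ref{sec-admissible}. It consists of admissibility, the subrepresentation theorem, basic facts about Jacquet modules and spherical functions, and the meromorphic continuation and generic invertibility of intertwining integrals. We shall not use the discrete series, wave packets, the Plancherel formula, Harish-Chandra's completeness theorem, or Langlands' classification and disjointness theorems. In fact a description of the kernel and image of the action of $A$ on $F$, of the kind usually derived from those theorems, comes out as a consequence. See Corollary~\ref{cor-range}.

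Let us mention some related work. Bradd, Higson and Yuncken \cite{BHY} have given a geometric proof of Harish-Chandra's principle that tempered irreducible representations embed in representations induced from square-integrable ones. For $p$-adic groups the structure of $A$ is known from the Plancherel theorem \cite{Plymen,CC}. It should be possible to apply the method of \cite{CCH2} to it, although we know of no published account. The link between asymptotics and the inverse Radon transform was established for smooth representations of $p$-adic groups by Bezrukavnikov and Kazhdan \cite{BK}, and it suggested (\ref{eq-intro}); compare also \cite{SV,CH,YD}. An essential ingredient is a spectral gap, which we shall prove by the method of Kr\"otz, Kuit, Opdam and Schlichtkrull \cite{KKOS}.

Section~\ref{sec-asymptotics} treats asymptotics. Most of its lemmas are versions of classical results, and we include proofs so that their independence from the classification can be checked. The two continuity statements at the center of the argument are proved in Section~\ref{sec-continuity}, and the local adjoint is constructed in Section~\ref{sec-main}.

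\section{Background and Notation}

\subsection{Local Adjunctions}

Let $F$ be a correspondence from $A$ to $B$, and write $C=\Compact_B(F,F)$. The conjugate space $F^*$ is an operator bimodule, with $bf^*a=(a^*fb^*)^*$. We shall call an $A$-valued inner product on $F^*$ \emph{compatible} if it makes $F^*$ into a correspondence $E$ from $B$ to $A$.

\begin{theorem}\textup{\cite[Section 3.3]{CCH2}}\label{thm-cch}
Up to isomorphism, the local adjoints of $F$ are the correspondences $E$ defined by compatible inner products for which the identity map $F^*\to E$ is completely bounded, with completely bounded inverse. This identity map is $\Phi_{A,B}$, and $\|\Phi_{X,Y}^{\pm1}\|_\cb\le\|\Phi_{A,B}^{\pm1}\|_\cb$ for all $X$ and $Y$. \qed
\end{theorem}

The following criterion is implicit in \cite[Section 4.3]{CCH2}; see also \cite{KPW}.

\begin{lemma}\label{lem-criterion}
Let $\psi\colon C\to A$ be a completely positive $A$-bimodule map such that $\|T\|\le\|\psi(T)\|\le d\|T\|$ for every positive matrix $T$ over $C$. Then $\langle f_1^*,f_2^*\rangle=\psi(f_1\otimes f_2^*)$ defines a local adjoint of $F$, with $\|\Phi_{X,Y}\|_\cb\le d^{1/2}$ and $\|\Phi^{-1}_{X,Y}\|_\cb\le 1$.
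\end{lemma}

\begin{proof}
The form is positive and $A$-sesquilinear, and $B$ acts by adjointable operators because $f_1b\otimes f_2^*=f_1\otimes(f_2b^*)^*$. If $f$ is a matrix over $F$, then the squared norms of $f^*$ as a matrix over $F^*$ and over $E$ are $\|f\otimes f^*\|$ and $\|\psi(f\otimes f^*)\|$. So $E$ is complete, and Theorem~\ref{thm-cch} applies.
\end{proof}

\subsection{Reductive Groups}

From now on $G$, $P$, $A$, $B$ and $F$ are as in the introduction, $\bar P=L\bar N$, and
\[
d=[W_G:W_L].
\]
Complex groups will be regarded as real groups, so there is a \emph{real case} and a \emph{nonarchimedean case}. A representation is \emph{tempered} if it is unitary and weakly contained in the regular representation.

Fix a maximal split torus $A_0\subseteq L$; all Levi subgroups will contain it. Fix a maximal compact subgroup $K$ in good position relative to $A_0$, special in the nonarchimedean case. For a Levi subgroup $M$ we have the usual real vector space $\mathfrak a_M\subseteq\mathfrak a_0$ and homomorphism $H_M\colon M\to\mathfrak a_M$. The \emph{chamber} of a parabolic subgroup $Q=MN_Q$ is the subset of $\mathfrak a_M$ on which the roots of $N_Q$ are positive. We fix a $W_G$-invariant inner product $(\,,)$ on $\mathfrak a_0^*$ and extend it bilinearly. We write $|g|=\log\max(\|g\|,\|g^{-1}\|)$, using a faithful algebraic representation of $G$.

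Let $\delta(l)=|\det\operatorname{Ad}(l)|_{\mathfrak n}|=e^{\varrho(H_L(l))}$. Then $(\varrho,\alpha)>0$ for every root $\alpha$ of $N$. Choose a cocharacter $\lambda$ of $A_0$ whose weights are zero on $\mathfrak l$ and positive on $\mathfrak n$, and put
\[
a_t=\lambda(e^t)\quad(t\in\R)\qquad\text{or}\qquad a_t=\lambda(\varpi^{-t})\quad(t\in\mathbb Z)
\]
in the two cases, where $\varpi$ is a uniformizer. Let $Z=H_L(a_1)$. Its stabilizer in $W_G$ is $W_L$. If $\sigma$ is an irreducible representation of $L$, define $s_\sigma$ by $\sigma(a_t)=e^{s_\sigma t}$. In the nonarchimedean case all exponents $s$ are read modulo $2\pi i$, and integrals over $t\ge0$ are sums.

\subsection{Induced Representations and Kernels}

The representation $\Ind\tau=\Ind_P^G\tau$ acts by left translation on functions satisfying $v(gln)=\delta(l)^{-1/2}\tau(l)^{-1}v(g)$. We identify these functions with their restrictions to $K$, so that the space is unchanged when $\tau$ is replaced by $\tau\otimes\delta^z$. We write $\langle w,v\rangle$ both for the pairing with the contragredient and for inner products. If $v$ and $w$ are functions on $K$ with values in $\tau$ and its contragredient, we define their \emph{kernel} on $K\times L\times K$ by
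\[
\kappa(w,v)(k',l,k)=\langle w(k'),\tau(l)v(k)\rangle .
\]
Up to a power of $\delta$, this is the function $(g',g)\mapsto\langle w(g'),v(g)\rangle$ in Iwasawa coordinates. It is thus an object on $(G/N\times G/N)/L$ or on $(G/N\times G/\bar N)/L$, according as $v$ is induced from $P$ or from $\bar P$.

The module $F$ is a completion of $C_c(G/N)$. It is Rieffel's induction bimodule from $P$ to $G$, tensored over $C^*(P)$ with $B$, and $F\otimes_BH_\sigma\cong\Ind\sigma$. The action of $C^*(G)$ factors through $A$ because $N$ is amenable. It is given by a homomorphism $\eta\colon A\to C$, by the imprimitivity theorem and the compactness of $G/P$. See \cite{Clare} and \cite[Section 4]{CCH1}.

For $T\in C$ and $\sigma\in\widehat B$ write $T_\sigma$ for the operator $T\otimes1$ on $\Ind\sigma$. These representations separate the points of $C$. The vector $f\otimes h\in F\otimes_BH_\sigma$ corresponds to the function $k\mapsto\int_L\delta(l)^{1/2}f(kl)\sigma(l)h\,dl$. So for $f_1,f_2\in C_c(G/N)$ there is $\theta\in C_c(K\times L\times K)$, independent of $\sigma$, such that
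\begin{equation}\label{eq-theta}
\langle w,(f_1\otimes f_2^*)_\sigma v\rangle=\int_{K\times L\times K}\theta\cdot\kappa(w,v).
\end{equation}

\subsection{Admissible Representations}\label{sec-admissible}

Morphisms of admissible representations will mean morphisms of their modules of $K$-finite vectors. They preserve $K$-finite matrix coefficients. The letter $q$ will denote the isotypical projection for a finite set of $K$-types.

A \emph{principal series} is a family $I_Q(\xi_\nu)=\Ind_Q^G(\xi\otimes e^{\nu\circ H_M})$, where $Q=MN_Q$, $\nu\in\mathfrak a_{M,\C}^*$, and $\xi$ is an irreducible unitary representation of $M$. In the real case we require that $Q$ be minimal and $\xi$ trivial on $\exp\mathfrak a_0$. In the nonarchimedean case we require that $\xi$ be supercuspidal.

We shall use the following facts. For (A)--(C) see \cite[Chapters 3 and 4]{Wallach}, \cite{CM}, \cite[Chapter VI]{Renard} and \cite[Sections I, II and III.2]{Wald}. For (D) see \cite{KS}, \cite[Chapter 10]{Wallach} and \cite[Section IV]{Wald}.

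\begin{enumerate}[\rm (A)]
\item Irreducible unitary representations are admissible, and are determined by their $K$-finite vectors. Every irreducible admissible representation $\pi$ embeds in some $I_Q(\xi_\nu)$. Finitely many pairs $(Q,\xi)$ suffice for all $\pi$ with $\pi(q)\neq0$; in particular the rank of $\pi(q)$ is bounded. In the nonarchimedean case $\pi$ determines $(M,\xi_\nu)$ up to $W_G$.

\item The normalized Jacquet module of $\pi$ along $P$ is admissible and of finite length, and $\pi$ embeds in $\Ind\sigma$ for each of its irreducible quotients $\sigma$. In the nonarchimedean case, the Jacquet module of $I_Q(\xi_\nu)$ along $P$ or $\bar P$ has a filtration with one subquotient, induced from $y\xi_\nu$, for each coset $W_Ly$ with $yMy^{-1}\subseteq L$.

\item The $K$-finite coefficients of tempered representations are $O(\Xi)$, where $\Xi$ is Harish-Chandra's spherical function \cite{CHH}. The function $\delta(a_t)^{1/2}\Xi(a_t)$ has polynomial growth for $t\ge0$, and $\int_{|g|\le r}\Xi^2$ has polynomial growth in $r$. Say that an irreducible admissible $\pi$ satisfies the \emph{cone condition} if $\re\nu\ge0$ on the chamber of $Q$ whenever $\pi$ embeds in $I_Q(\xi_\nu)$. In that case its $K$-finite coefficients are $O(\Xi(g)(1+|g|)^c)$ for some $c$.

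\item If $Q$ and $Q'$ have Levi factor $M$, then the standard intertwining integral $I_Q(\xi_\nu)\to I_{Q'}(\xi_\nu)$ extends to a meromorphic family of continuous operators on smooth vectors. There is a closed discrete set $S=-S\subseteq\C$, depending on $(M,\xi)$, such that the family is holomorphic and invertible at $\nu$ provided that $(\nu,\alpha)\notin S$ for all roots $\alpha$ of $Q$ that are not roots of $Q'$. In the nonarchimedean case the elements of $S$ have finitely many real parts.
\end{enumerate}
The set $S$ in (D) comes from the factorization into operators of rank one. These are generically invertible, and they are rational in the nonarchimedean case.

We shall call a subset of $\widehat A$ or $\widehat B$ \emph{bounded} if some isotypical projection is nonzero on all its members and if, in the real case, their infinitesimal characters are bounded.

\subsection{The Radon Transform}

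If $Q\subseteq P$, then $I_Q(\xi_\nu)=\Ind\tau_\nu$, where $\tau_\nu$ is a principal series of $L$. Integration over cosets of $\bar N$ and of $N$ gives the operators
\[
J(\nu)\colon\Ind_P^G\tau_\nu\to\Ind_{\bar P}^G\tau_\nu\qquad\text{and}\qquad\bar J(\nu)\colon\Ind_{\bar P}^G\tau_\nu\to\Ind_P^G\tau_\nu
\]
of (D). Both are meromorphic on every line $z\mapsto\nu+z\varrho$, and invertible there off a discrete set. Writing $g\in k_gl_gN$ with $k_g\in K$ and $l_g\in L$, we have
\begin{equation}\label{eq-J}
(J(\nu+z\varrho)v)(k)=\int_{\bar N}\delta(l_x)^{-z-1/2}\,\tau_\nu(l_x)^{-1}v(kk_x)\,dx .
\end{equation}
If $\omega$ spans the line $\bigwedge^{\dim N}\mathfrak n$ in $\bigwedge^{\dim N}\mathfrak g$, then there are the elementary estimates
\begin{equation}\label{eq-estimates}
\delta(l_g)\asymp\|g\omega\|,\qquad\|\tau_\nu(l_g)^{-1}\|\le ce^{c|g|},\qquad e^{|x|}\le c\|x\omega\|^c\quad(x\in\bar N).
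\end{equation}
So for $\nu$ in a compact set and $\re z\gg0$, the integral (\ref{eq-J}) converges absolutely and uniformly. The same holds for $\bar J$ when $\re z\ll0$.

If $\sigma$ is an irreducible subrepresentation of $\tau_\nu$, and $\sigma_z=\sigma\otimes\delta^z$, then (\ref{eq-J}) shows that $J(\nu+z\varrho)$ restricts to a meromorphic family
\[
J(\sigma_z)\colon\Ind_P^G\sigma_z\longrightarrow\Ind_{\bar P}^G\sigma_z
\]
on $K$-finite vectors that does not depend on the embedding. The operator $\bar J$ restricts in the same way. By counting dimensions of isotypical subspaces, $J(\sigma_z)$ is invertible wherever $J(\nu+z\varrho)$ and $\bar J(\nu+z\varrho)$ are.

\subsection{Modules of Holomorphic Germs}

The embeddings in (A) are not unitary, and we shall have no control over their norms. The next lemma, a form of Cartan's theorem on the closure of modules, makes such control unnecessary.

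\begin{lemma}\label{lem-krull}
Let $\mathcal O$ be the ring of holomorphic germs at $\nu^0\in\C^m$, and let $V$ be a finite-dimensional vector space. Let $\mathcal N\subseteq\mathcal O\otimes V$ be the submodule generated by a set $\mathcal M$.
\begin{enumerate}[\rm (a)]
\item $\mathcal N$ is closed under limits, and hence integrals, that converge uniformly on a neighborhood of $\nu^0$.
\item Let $h(\nu,z)$ be holomorphic near $\{\nu^0\}\times D$, where $D\subseteq\C$ is open and connected. If $h(\cdot,z)\in\mathcal N$ for all $z$ in a nonempty open subset of $D$, then the same holds for all $z\in D$.
\item Let $\nu_n\to\nu^0$, and let $\mu_n\in V^*$ be arbitrary. If $\mu_n(h(\nu_n))\to0$ for all $h\in\mathcal M$, then the same holds for all $h\in\mathcal N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal of the Noetherian local ring $\mathcal O$. By Krull's intersection theorem, $\mathcal N=\bigcap_r(\mathcal N+\mathfrak m^r\otimes V)$. So $\mathcal N$ is defined by linear equations, each involving finitely many Taylor coefficients at $\nu^0$. This gives (a) and (b). For (c), write $h$ as a finite $\mathcal O$-linear combination of members of $\mathcal M$; the coefficients are bounded near $\nu^0$.
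\end{proof}

\section{Asymptotics of Matrix Coefficients}\label{sec-asymptotics}

\subsection{Laplace Transforms}

Given a vector $v$ in a representation $\pi$, and a vector $w$ in the contragredient, put
\[
u_{w,v}(t)=\delta(a_t)^{1/2}\langle w,\pi(a_t)v\rangle\qquad\text{and}\qquad\hat u_{w,v}(s)=\int_0^\infty u_{w,v}(t)e^{-st}\,dt .
\]

\begin{definition}
The \emph{exponent list} $s_1(\nu),\dots,s_m(\nu)$ of $I_Q(\xi_\nu)$ is defined as follows. In the real case, let $Z_1,\dots,Z_m$ be the orbit of $Z$ under the Weyl group of a Cartan subalgebra $\mathfrak h\supseteq\mathfrak a_0$ of $\mathfrak g_\C$. Put $s_j(\nu)=\chi_\nu(Z_j)$, where $\chi_\nu=\chi_0+\nu\in\mathfrak h^*$ is the infinitesimal character. In the nonarchimedean case, let $Z_j=y_jZ$ be the distinct $W_G$-conjugates of $Z$ that lie in $\mathfrak a_M$, and put $e^{s_j(\nu)}=\xi_\nu(y_ja_1y_j^{-1})$.
\end{definition}

In both cases $s_j(\nu)=s_j(0)+\nu(Z_j)$, and $\re s_j(\nu)$ depends only on $\re\nu$. An irreducible subrepresentation determines the list up to order, so we may speak of its exponent list. Let $\gamma(s)=\Gamma(s)$ in the real case, and $\gamma(s)=(1-e^{-s})^{-1}$ otherwise.

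\begin{lemma}\label{lem-laplace}
For smooth vectors $v$ in $I_Q(\xi_\nu)$ and $w$ in its contragredient,
\[
\hat u_{w,v}(s)=\Theta_{w,v}(\nu,s)\prod\nolimits_j\gamma(s-s_j(\nu)),
\]
where $\Theta_{w,v}$ is entire in $(\nu,s)$, and continuous in $(w,v)$, locally uniformly in $(\nu,s)$.
\end{lemma}

\begin{proof}
Restrict $\nu$ to a bounded open set. The integral converges for $\re s>c$, with $c$ independent of $\nu$, $v$ and $w$.

In the real case, the coefficients of the polynomial $\prod_j(s-Z_j)$ are Weyl group invariants, so they correspond to central elements $\zeta_r\in U(\mathfrak g)$. The polynomial vanishes at $s=Z$. The Harish-Chandra homomorphism from $\mathfrak g$ to $\mathfrak l$ therefore gives
\[
\sum\nolimits_r\zeta_r\bigl(Z+\tfrac12\varrho(Z)\bigr)^r=\sum\nolimits_iY_iD_i ,
\]
where $D_i\in U(\mathfrak g)$, $Y_i\in\bar{\mathfrak n}$, and $[Z,Y_i]=-n_iY_i$ for integers $n_i\ge1$. With $b(s)=\prod_j(s-s_j(\nu))$, this says that $b(d/dt)u_{w,v}=-\sum_ie^{-n_it}u_{Y_iw,D_iv}$. Hence
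\[
b(s)\hat u_{w,v}(s)=(\text{a polynomial in $\nu$ and $s$})-\sum\nolimits_i\hat u_{Y_iw,D_iv}(s+n_i).
\]
Here $D_iv$ and $Y_iw$ are polynomial in $\nu$. By induction on $r$, the product $b(s)b(s+1)\cdots b(s+r)\hat u_{w,v}(s)$ is holomorphic, and continuous in $(w,v)$, for $\re s>c-r-1$. The assertion follows.

In the nonarchimedean case, choose an open subgroup $K'\subseteq K$ that fixes $v$ and $w$ and has an Iwahori factorization. Let $R_\nu$ be the compression of $\delta(a_1)^{1/2}\pi(a_1)$ to the space of $K'$-fixed vectors, of dimension $r$, say. Then $u_{w,v}(t)=\langle w,R_\nu^tv\rangle$. The map from this space to the Jacquet module along $\bar P$ intertwines $R_\nu$ with $a_1$, and $R_\nu$ is nilpotent on its kernel \cite[Section 4.1]{Cas}. So (B) gives $R_\nu^r\prod_j(R_\nu-e^{s_j(\nu)})=0$. It follows that $\hat u_{w,v}(s)\prod_j(1-e^{s_j(\nu)-s})$ is a polynomial in $e^{-s}$ of bounded degree, with coefficients entire in $\nu$.
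\end{proof}

Suppose now that $Q\subseteq P$, and number the list so that $Z_1=Z$. Then $\tau_\nu(a_t)=e^{s_1(\nu)t}$, and
\begin{equation}\label{eq-slopes}
s_j(\nu+z\varrho)=s_j(\nu)+z\varrho(Z_j),\qquad\text{with $\varrho(Z_j)<\varrho(Z_1)$ for $j\neq1$}.
\end{equation}
Indeed $\varrho(yZ)$ is the trace of $Z$ on $y^{-1}\mathfrak n$, and this is maximal only when $y^{-1}\mathfrak n=\mathfrak n$, in which case $yZ=Z$. We normalize Haar measure on $\bar N$ so that the pairing of induced representations is integration over $\bar N$. A change of variables then gives
\begin{equation}\label{eq-cell}
e^{-s_1(\nu)t}u_{w,v}(t)=\int_{\bar N}\langle w(a_txa_t^{-1}),v(x)\rangle\,dx .
\end{equation}
The next result is a version of Langlands' limit formula \cite[Lemma 3.12]{Langlands}.

\begin{lemma}\label{lem-residue}
Suppose that $Q\subseteq P$ and that $\im s_j(\nu)\neq\im s_1(\nu)$ for $j\neq1$. Then $J(\nu+z\varrho)$ is holomorphic at $z=0$. If $J$ is its value there, then the residue of $\hat u_{w,v}$ at $s_1(\nu)$ is $\langle w(1),(Jv)(1)\rangle$.
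\end{lemma}

\begin{proof}
Replace $\nu$ by $\nu+z\varrho$. By Lemma~\ref{lem-laplace} and (\ref{eq-slopes}),
\[
\lim_{s\to s_1}(s-s_1)\hat u_{w,v}(s)=\Theta_{w,v}(\nu+z\varrho,s_1)\prod\nolimits_{j\neq1}\gamma(s_1-s_j)
\]
is a meromorphic function of $z$ that is holomorphic at $0$. It suffices to identify it with $\langle w(1),(J(\nu+z\varrho)v)(1)\rangle$ for $\re z\gg0$. By Abel's theorem, this will follow if (\ref{eq-cell}) converges to the latter number as $t\to\infty$.

If $w$ has compact support in $\bar NP/P$, this is dominated convergence. So we may assume that $w$ vanishes near the base point of $G/P$. For $k\in K$ in its support, $k\omega$ stays away from the line through $\omega$, which is the highest weight space of $\lambda$. Hence $\|a_t^{-1}k\omega\|\ge\epsilon e^{\epsilon t}\delta(a_t)^{-1}$ for some $\epsilon>0$. Computing the pairing over $K$ and using (\ref{eq-estimates}), we find that $e^{-s_1t}u_{w,v}(t)=O(e^{(c-\epsilon\re z)t})$, with $c$ independent of $z$. For $\re z\gg0$ this tends to zero, as required.
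\end{proof}

\subsection{Tempered Representations}

The first two lemmas below will be applied to $L$ as well as to $G$. The first is the criterion of Casselman and Mili\v ci\'c, combined with a spectral radius argument from \cite{CHH}.

\begin{lemma}\label{lem-cone}
An irreducible admissible representation $\pi$ is isomorphic to a tempered representation if and only if it satisfies the cone condition.
\end{lemma}

\begin{proof}
Let $\pi\subseteq I_Q(\xi_\nu)$ be tempered. Apply the previous section to the contragredient of $I_Q(\xi_\nu)$, taking $P=Q$ and any cocharacter $\lambda$ in the chamber of $Q$. Thus $\re s_1=-\re\nu(Z)$. Choose a $K$-finite vector $w$ in $\pi$ with $w(1)\neq0$. For $K$-finite $v$ the function $u_{w,v}$ has polynomial growth by (C), so $\hat u_{w,v}$ has no pole in $\re s>0$. By the continuity in Lemma~\ref{lem-laplace}, this holds for all smooth $v$. But for a suitable $v$ with compact support in $\bar NP/P$, the expression (\ref{eq-cell}) has a nonzero limit, and so $s_1$ is a pole. Hence $\re\nu(Z)\ge0$. Since $\lambda$ was arbitrary, the cone condition follows.

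Conversely, assume the cone condition, and choose $q$ with $\pi(q)\ne0$. If $f\in qC_c^\infty(G)q$, then $f^n$ is supported in a ball of radius $O(n)$. By (C) and the Cauchy--Schwarz inequality,
\[
\|\pi(f)^n\|\le cn^c\|f^n\|_{L^2}\le cn^c\|f\|_A^{n-1}\|f\|_{L^2}.
\]
So the eigenvalues of $\pi(f)$ are bounded by $\|f\|_A$, and $\operatorname{Trace}\pi(f)$ is continuous in this norm. The algebra $qC_c^\infty(G)q$ acts irreducibly on the range of $\pi(q)$, so by Burnside's theorem every matrix entry of $\pi(f)$ has the form $\operatorname{Trace}\pi(ff')$. Thus $\pi$ extends to a continuous homomorphism from $qAq$ onto a matrix algebra. This is similar to a $*$-representation, and so it is the compression of some $\pi'\in\widehat A$. The irreducible representations $\pi$ and $\pi'$ share a nonzero matrix coefficient, and are therefore isomorphic.
\end{proof}

Here is the spectral gap. The idea of combining the cone condition with invertible intertwining operators is taken from \cite{KKOS}.

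\begin{lemma}\label{lem-gap}
Every bounded sequence in $\widehat A$ has a subsequence that admits embeddings $\pi_n\subseteq I_Q(\xi_{\nu_n})$ in which $Q$, $\xi$ and $\re\nu_n$ are independent of $n$, and $\nu_n$ converges.
\end{lemma}

\begin{proof}
By (A) we may fix $Q$ and $\xi$. In the real case the $\nu_n$ are bounded. In the nonarchimedean case we may take $\im\nu_n$ to be bounded, by periodicity. In either case, those numbers $(\nu_n,\alpha)$ that lie in $S$ have only finitely many real parts. So it suffices to prove that, for $\nu=\nu_n$, the vector $\re\nu$ lies in the span of the roots $\alpha$ with $(\nu,\alpha)\in S$; for then there are finitely many possibilities for it.

Let $Y\in\mathfrak a_M$ be annihilated by all these roots. Choose $Y_0$ in the chamber of $Q$, and let $Q'$ be the parabolic subgroup whose chamber contains $Y_0+rY$ for all large $r$. A root of $Q$ that is not a root of $Q'$ does not vanish on $Y$. So (D) gives $I_Q(\xi_\nu)\cong I_{Q'}(\xi_\nu)$. Since $Y$ lies in the closure of the chamber of $Q'$, Lemma~\ref{lem-cone} gives $\re\nu(Y)\ge0$. The same applies to $-Y$, and so $\re\nu(Y)=0$.
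\end{proof}

\begin{definition}
Let $\phi$ be a $K$-finite matrix coefficient of some $\pi\in\widehat A$, or a finite sum of such. Put
\[
\hat\phi(s)(k',l,k)=\int_0^\infty\delta(a_tl)^{1/2}\phi(k'a_tlk^{-1})e^{-st}\,dt ,
\]
which is meromorphic in $s$ by Lemma~\ref{lem-laplace}. The \emph{constant term} $\phi_P$ is the function on $K\times L\times K$ obtained by summing the residues of $\hat\phi$ on the imaginary axis.
\end{definition}

This is Harish-Chandra's constant term, in a form that suits our purposes. For $\pi\in\widehat A$ let
\[
\mathcal R(\pi)=\{\,\sigma\in\widehat B:\pi\text{ is a subrepresentation of }\Ind\sigma\,\}.
\]

\begin{lemma}\label{lem-poles}
If $\phi$ is a $K$-finite coefficient of $\pi\in\widehat A$, then every imaginary pole $s$ of $\hat\phi$ is equal to $s_\sigma$ for some $\sigma\in\mathcal R(\pi)$.
\end{lemma}

\begin{proof}
Embed $\pi$ in a principal series. The closure of its $K$-finite vectors in the smooth topology is $G$-invariant. So by the continuity in Lemma~\ref{lem-laplace}, $s$ is a pole of $\hat u_{w,v}$ for some $K$-finite $v,w\in H_\pi$. The orders of these poles are bounded. Let $\beta(w,v)$ be the Laurent coefficient of the highest order that occurs.

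In the real case, if $Y\in\mathfrak n$ has weight $r>0$ under $Z$, then $u_{Yw,v}=-e^{-rt}u_{w,Yv}$. This decays exponentially by (C), so $\beta(Yw,v)=0$. In the nonarchimedean case, if $x\in N$ then $u_{\pi(x)w,v}(t)=u_{w,v}(t)$ for large $t$, so $\beta(\pi(x)w,v)=\beta(w,v)$. Hence $w\mapsto\overline{\beta(w,v)}$ is a functional on the Jacquet module along $P$. Since $u_{\pi(a_r)w,v}(t)=\delta(a_r)^{1/2}u_{w,v}(t-r)$, it is an eigenfunctional for the normalized action of $a_r$, with eigenvalue $e^{sr}$. By (B), $\pi$ embeds in $\Ind\sigma$ for an irreducible admissible $\sigma$ with $s_\sigma=s$.

It remains to show that $\sigma$ is tempered. If $\sigma$ embeds in a principal series $\Ind_{Q_L}^L\xi_\nu$, then $\pi$ embeds in $I_Q(\xi_\nu)$, where $Q=Q_LN$, and $\re\nu(Z)=\re s=0$. If $Y$ lies in the chamber of $Q_L$, then $Y+rZ$ lies in the chamber of $Q$ for large $r$. So $\re\nu(Y)\ge0$ by Lemma~\ref{lem-cone} for $G$, and the same lemma for $L$ completes the proof.
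\end{proof}

\subsection{Regular and Generic Representations}

\begin{definition}
Let $\sigma\in\widehat B$, and embed $\sigma$ in some $\tau_\nu$, so that $s_\sigma=s_1(\nu)$. We call $\sigma$ \emph{regular} if $\im s_j(\nu)\neq\im s_1(\nu)$ for all $j\neq1$. We call $\pi\in\widehat A$ \emph{generic} if every member of $\mathcal R(\pi)$ is regular, and we denote by $\Omega$ the set of generic representations. (Whittaker models play no role here.)
\end{definition}

By (\ref{eq-slopes}), $\sigma_z$ is regular for all imaginary $z$ outside a discrete set. If $\sigma$ is regular, then $J=J(\sigma)$ is defined, by Lemma~\ref{lem-residue}. That lemma, applied to translates of $v$ and $w$, shows that the coefficient $\phi(g)=\langle w,gv\rangle$ of $\Ind\sigma$ satisfies
\begin{equation}\label{eq-residue}
\operatorname*{Res}_{s=s_\sigma}\hat\phi(s)=\kappa(w,Jv).
\end{equation}
Parts (b) and (c) below correspond to the irreducibility theorem of Bruhat and Harish-Chandra, and to the regularity of Harish-Chandra's $\mu$-function.

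\begin{lemma}\label{lem-regular}
Let $\sigma,\sigma'\in\widehat B$.
\begin{enumerate}[\rm (a)]
\item There is a $K$-finite vector $v$ such that $J(\sigma_z)v$ does not tend to $0$ as $z\to0$.
\item If $\sigma$ is regular, then $\Ind\sigma$ is irreducible. If $\sigma'$ is also regular, with $s_\sigma=s_{\sigma'}$ and $\Ind\sigma\cong\Ind\sigma'$, then $\sigma\cong\sigma'$.
\item The family $J(\sigma_z)^{-1}$ has no poles on the imaginary axis.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise the Laurent coefficients of $J(\nu+z\varrho)$ of degree at most zero annihilate the closure of $\Ind\sigma$ in the smooth vectors of $\Ind\tau_\nu$. This closure is stable under multiplication by $K$-finite functions on $G/P$, and hence by all smooth functions. Take $v$ in it with $v(1)\neq0$, and a bump function $h\ge0$ with small support around the base point. Then $(J(\nu+z\varrho)hv)(1)$ is an integral over a small compact subset of $\bar N$. It is entire in $z$ and nonzero at $z=0$, which is a contradiction.

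(b) Let $R\colon\Ind\sigma\to\Ind\sigma'$ be a bounded intertwining operator. Taking residues at $s_\sigma$ in the identity $\hat u_{w,Rv}=\hat u_{R^*w,v}$ we get
\[
\langle w(1),(J(\sigma')Rv)(1)\rangle=\langle(R^*w)(1),(J(\sigma)v)(1)\rangle
\]
for all $K$-finite $v$ and $w$. By (a), the vectors $(J(\sigma)v)(1)$ form a nonzero submodule of $\sigma$, so they are dense. Hence $w(1)=0$ implies $(R^*w)(1)=0$. It follows that $(R^*w)(1)=R_0(w(1))$ for some morphism $R_0\colon\sigma'\to\sigma$, and then $(R^*w)(k)=R_0(w(k))$ for all $k\in K$. Both assertions follow from Schur's lemma.

(c) For imaginary $z$ outside a discrete set, $J(\sigma_z)$ is a scalar multiple of an isometry, by (b) and Schur's lemma. If the inverse had a pole at $z_0\in i\R$ on some isotypical subspace, then the scalar would tend to zero as $z\to z_0$. This contradicts (a) for $\sigma_{z_0}$.
\end{proof}

So for $\pi\in\Omega$ and $\sigma\in\mathcal R(\pi)$ there is a unitary equivalence $U_\sigma\colon\pi\to\Ind\sigma$, unique up to a phase.

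\begin{proposition}\label{prop-generic}
The set $\Omega$ is dense in $\widehat A$. If $\pi\in\Omega$, then the numbers $s_\sigma$, for $\sigma\in\mathcal R(\pi)$, are distinct, and there are at most $d$ of them. For a $K$-finite coefficient $\phi(g)=\langle w,\pi(g)v\rangle$ we have
\begin{equation}\label{eq-constant}
\phi_P=\sum_{\sigma\in\mathcal R(\pi)}\kappa(U_\sigma w,JU_\sigma v).
\end{equation}
\end{proposition}

\begin{proof}
Let $I$ be a nonzero closed ideal of $A$. Among the $\pi\in\widehat A$ that are nonzero on $I$, choose one whose exponent list has the greatest number of distinct imaginary parts. Suppose that some $\sigma\in\mathcal R(\pi)$ is not regular. For small imaginary $z\neq0$, the representation $\Ind\sigma_z$ is nonzero on $I$, by continuity, and hence so is one of its irreducible summands. In the exponent list of this summand, imaginary parts that were distinct remain distinct, and by (\ref{eq-slopes}) the first has separated from all the others. This contradicts maximality. So $\pi\in\Omega$, and $\Omega$ is dense.

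The $s_\sigma$ are distinct by Lemma~\ref{lem-regular}(b). In the nonarchimedean case they belong to the exponent list of $\pi$, which has at most $d$ entries. In the real case, if $\sigma\subseteq\tau_\nu$, then $s_\sigma=i\im\nu(Z)$, and $\im\nu\in\mathfrak a_0^*$ is the imaginary part of the infinitesimal character of $\pi$. Two elements of $\mathfrak a_0^*$ that are conjugate under the complex Weyl group are conjugate under $W_G$, as one sees by making both dominant for compatible positive systems. So $\pi$ determines $\im\nu$ up to $W_G$, and there are at most $|W_GZ|=d$ possibilities for $s_\sigma$.

Finally, (\ref{eq-constant}) follows from Lemma~\ref{lem-poles} and (\ref{eq-residue}).
\end{proof}

\section{Two Continuity Theorems}\label{sec-continuity}

When $\pi$ approaches a nongeneric representation, the individual terms of (\ref{eq-constant}) may diverge. We shall show that, nevertheless, both of the operations in (\ref{eq-intro}) are continuous on sums of a bounded number of terms.

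\subsection{The Constant Term}

\begin{proposition}\label{prop-constant}
Fix $q$ and $r$, and let $\phi_n(g)=\sum_{i=1}^r\langle w_{n,i},\pi_{n,i}(g)v_{n,i}\rangle$, where the $\pi_{n,i}$ lie in a bounded subset of $\widehat A$ and the vectors lie in the range of $q$. Suppose that $\int_Gf\phi_n\to0$ for all $f\in C_c(G)$. Then, along a subsequence, the following hold.
\begin{enumerate}[\rm (a)]
\item For each imaginary $s_0$ and all sufficiently small $\epsilon>0$, the sum of the residues of $\hat\phi_n$ at imaginary points within $\epsilon$ of $s_0$ tends pointwise to zero.
\item $(\phi_n)_P$ tends pointwise to zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem-gap} for each $i$. Let $\Pi_\nu$ be the direct sum of the $r$ resulting principal series, where $\nu$ now denotes an $r$-tuple of independent parameters. Then
\[
\phi_n(g)=\mu_n(q\Pi_{\nu_n}(g)q)
\]
for some linear functionals $\mu_n$, where $\nu_n\to\nu^0$ and $\re\nu_n=\re\nu^0$. Let $\mathcal N$ be the module of germs at $\nu^0$ generated by the functions $q\Pi_\nu(f)q$, for $f\in C_c(G)$. By Lemma~\ref{lem-krull}(a) it contains each $q\Pi_\nu(g)q$, and for $\re s\gg0$ it contains
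\[
h(\nu,s)=\int_0^\infty\delta(a_tl)^{1/2}q\Pi_\nu(k'a_tlk^{-1})q\,e^{-st}\,dt .
\]
Let $\Delta$ be the discrete set of poles of all the factors $\gamma(s-s_j(\nu^0))$. By Lemma~\ref{lem-laplace}, $h$ extends holomorphically to a neighborhood of $\{\nu^0\}\times(\C\setminus\Delta)$. By Lemma~\ref{lem-krull}(b), $h(\cdot,s)\in\mathcal N$ for all $s\notin\Delta$.

Take $\epsilon$ so small that $\Delta$ has no point with $0<|s-s_0|\le\epsilon$. Then $\oint_{|s-s_0|=\epsilon}h(\cdot,s)\,ds$ lies in $\mathcal N$, and Lemma~\ref{lem-krull}(c) gives
\[
\oint_{|s-s_0|=\epsilon}\hat\phi_n(s)(k',l,k)\,ds\longrightarrow0 .
\]
Since $\re\nu_n=\re\nu^0$, every pole of $\hat\phi_n$ is obtained from a point of $\Delta$ by a \emph{vertical} displacement, and the displacements tend to zero. So for large $n$ all the poles inside the circle are imaginary. This proves (a). Summing over the finitely many imaginary points of $\Delta$ gives (b).
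\end{proof}

\subsection{The Inverse Radon Transform}

\begin{proposition}\label{prop-radon}
Fix $q$ and $r$. Let $\sigma_{n,1},\dots,\sigma_{n,r}$ be regular representations in a bounded subset of $\widehat B$, and let $v_{n,i},w_{n,i}\in q\Ind\sigma_{n,i}$. If $\sum_i\kappa(w_{n,i},Jv_{n,i})$ tends pointwise to zero, then so does $\sum_i\kappa(w_{n,i},v_{n,i})$.
\end{proposition}

\begin{proof}
It suffices to prove the conclusion along a subsequence of any given subsequence. By Lemma~\ref{lem-gap} for $L$, we may therefore embed $\sigma_n=\bigoplus_i\sigma_{n,i}$ in $\tau_{\nu_n}$, where $\tau_\nu$ is a direct sum of $r$ principal series of $L$ with independent parameters, $\nu_n\to\nu^0$, and $\re\nu_n=\re\nu^0$. Write $v_n$ and $w_n$ for the direct sums of the given vectors, and $\nu+z\varrho$ for the result of adding $z\varrho$ to each parameter.

Let $\mathcal E$ be the range of $q$ on $C(K)$, and let $V$ be the space of $\tau_\nu$. For a large enough isotypical projection $q'$ of $K\cap L$, both $q\Ind_P^G\tau_\nu$ and $q\Ind_{\bar P}^G\tau_\nu$ lie in the finite-dimensional space $\mathcal V=\mathcal E\otimes q'V$. They are the ranges of idempotents $p$ and $\bar p$, obtained by averaging the tensor product of right translation and $\tau_\nu$ over $K\cap P$ and $K\cap\bar P$. Let $\mathcal N\subseteq\mathcal O\otimes\End\mathcal V$ be the module of germs at $\nu^0$ generated by the functions
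\begin{equation}\label{eq-generators}
R(\nu)=b\otimes q'\tau_\nu(l)q'\qquad(b\in\End\mathcal E,\ l\in L).
\end{equation}
Since $q'$ is an integral over $K\cap L$, Lemma~\ref{lem-krull}(a) shows that $\mathcal N$ is a unital algebra containing $p$ and $\bar p$.

Let $\Delta$ be the discrete set of those $z$ for which, in one of the $r$ series, $(\nu^0_i+z\varrho,\alpha)\in S$ for some root $\alpha$ of $N$. We claim that
\begin{equation}\label{eq-inverse}
J(\nu+z\varrho)^{-1}\bar p\in\mathcal N\qquad\text{for all }z\notin\Delta.
\end{equation}
For $\re z\gg0$, formula (\ref{eq-J}) exhibits $J(\nu+z\varrho)p$ as an integral of members of $\mathcal N$. By Lemma~\ref{lem-krull}(b) it therefore lies in $\mathcal N$ for all $z\notin\Delta$. The same holds for $\bar J(\nu+z\varrho)\bar p$, starting from $\re z\ll0$. The element $\bar JJp+1-p$ of $\mathcal N$ is invertible in $\mathcal O\otimes\End\mathcal V$ by (D). By the Cayley--Hamilton theorem, its inverse lies in $\mathcal N$. Since $J^{-1}\bar p=(\bar JJp+1-p)^{-1}\bar J\bar p$, the claim follows.

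The point $z=0$ may belong to $\Delta$. Choose $\epsilon$ so that no $z$ with $0<|z|\le\epsilon$ does, and define
\[
h(\nu)=\frac1{2\pi i}\oint_{|z|=\epsilon}J(\nu+z\varrho)^{-1}\bar p\,\frac{dz}z .
\]
Then $h\in\mathcal N$ by (\ref{eq-inverse}). If $n$ is large and $|z|\le\epsilon$, then $(\nu_{n,i}+z\varrho,\alpha)$ can belong to $S$ only by being equal to $(\nu_i^0,\alpha)$. Since $\re\nu_n=\re\nu^0$, this forces $z$ to be imaginary. But by Lemma~\ref{lem-regular}(c), the restriction of $J(\nu_n+z\varrho)^{-1}$ to $q\Ind_{\bar P}^G\sigma_n$ has no imaginary poles. So this restriction is holomorphic on the whole disk, and Cauchy's formula gives
\begin{equation}\label{eq-cauchy}
h(\nu_n)Jv_n=v_n .
\end{equation}

To finish, extend the functional $\langle w_n,\cdot\,\rangle$ from $\mathcal E\otimes q'H_{\sigma_n}$ to $\mathcal V$ in any way, and put $\mu_n(R)=\langle w_n,R\,Jv_n\rangle$. Let $v\in\mathcal E\otimes q'H_{\sigma_n}$, and let $R$ be as in (\ref{eq-generators}). The number $\langle w_n,R(\nu_n)v\rangle$ is a finite linear combination of values $\kappa(w_n,v)(k',l,k)$, with points and coefficients that depend only on $b$. Each single value arises from some $b$, namely evaluation at $k$ followed by multiplication by the reproducing kernel of $\mathcal E$ at $k'$. So our hypothesis says that $\mu_n(R(\nu_n))\to0$ for all the generators $R$. By Lemma~\ref{lem-krull}(c), the same is true for the products $Rh\in\mathcal N$. In view of (\ref{eq-cauchy}), this says that $\kappa(w_n,v_n)\to0$ pointwise.
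\end{proof}

\section{The Local Adjoint of Parabolic Induction}\label{sec-main}

\subsection{Construction of the Inner Product}

For $\pi\in\Omega$ and $T\in C$ define
\begin{equation}\label{eq-psi}
\psi_\pi(T)=\sum_{\sigma\in\mathcal R(\pi)}U_\sigma^*T_\sigma U_\sigma .
\end{equation}
This is a completely positive $A$-bimodule map, of completely bounded norm at most $d$. By (\ref{eq-theta}), the functional $T\mapsto\langle w,\psi_\pi(T)v\rangle$ is given by the kernel $\sum_\sigma\kappa(U_\sigma w,U_\sigma v)$. By (\ref{eq-constant}), applying $J$ to this kernel gives the constant term of $\langle w,\pi(g)v\rangle$. This is the precise meaning of (\ref{eq-intro}).

\begin{lemma}\label{lem-key}
Fix $q$ and $r$. Let $\pi_{n,1},\dots,\pi_{n,r}\in\Omega$, and let $v_{n,i},w_{n,i}\in qH_{\pi_{n,i}}$ have uniformly bounded norms. If $\sum_i\langle w_{n,i},\pi_{n,i}(a)v_{n,i}\rangle\to0$ for all $a\in A$, then $\sum_i\langle w_{n,i},\psi_{\pi_{n,i}}(T)v_{n,i}\rangle\to0$ for all $T\in C$.
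\end{lemma}

\begin{proof}
We may pass to subsequences freely. Suppose, in the real case, that the infinitesimal character $\chi_n$ of $\pi_{n,i}$ tends to infinity for some $i$. Since $|\chi_n(\zeta)|\,\|\pi_{n,i}(f)\|\le\|\zeta f\|_{L^1}$ for central $\zeta\in U(\mathfrak g)$ and $f\in C_c^\infty(G)$, we have $\pi_{n,i}(a)\to0$ for all $a\in A$. Since $\eta(A)C$ is dense in $C$, we also have $\psi_{\pi_{n,i}}(T)\to0$ for all $T$. Such terms may therefore be discarded.

So we may assume that the $\pi_{n,i}$ form a bounded set. The members of the sets $\mathcal R(\pi_{n,i})$ then form a bounded subset of $\widehat B$, by Frobenius reciprocity for $K$ and the formula for induced infinitesimal characters. Proposition~\ref{prop-constant}(b), formula (\ref{eq-constant}) and Proposition~\ref{prop-radon} now give
\[
\sum_i\sum_{\sigma\in\mathcal R(\pi_{n,i})}\kappa(U_\sigma w_{n,i},U_\sigma v_{n,i})\longrightarrow0
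\]
pointwise. These functions are uniformly bounded, because the $\sigma$ are unitary and the supremum and $L^2$ norms on $K$ are equivalent on the range of $q$. By (\ref{eq-theta}) and dominated convergence, the conclusion holds for $T=f_1\otimes f_2^*$ with $f_1,f_2\in C_c(G/N)$. These operators span a dense subspace of $C$, and the functionals are uniformly bounded.
\end{proof}

\begin{proposition}\label{prop-psi}
There is a unique map $\psi\colon C\to A$ with $\pi\circ\psi=\psi_\pi$ for all $\pi\in\Omega$. It is a completely positive $A$-bimodule map, and $\|\psi\|_\cb\le d$.
\end{proposition}

\begin{proof}
Since $\Omega$ is dense, $A$ embeds in $\prod_{\pi\in\Omega}\mathfrak B(H_\pi)$. We need only show that the element $x=(\psi_\pi(T))_\pi$ of the product belongs to $A$. By approximation we may assume that $T=qTq$. Let $D$ be the separable $C^*$-algebra generated by $qAq$ and $x$.

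By (A), the spaces $qH_\pi$ have dimension at most some $r$. Embedding them isometrically in $\C^r$, we regard each $\pi\in\Omega$ as a $*$-homomorphism $D\to M_r(\C)$. Let $\Sigma$ be the closure of this set of homomorphisms under pointwise convergence. It is compact and metrizable, and $D$ embeds in $C(\Sigma,M_r(\C))$. So every irreducible representation of $D$ is a subrepresentation of a member of $\Sigma$ \cite[2.10.2]{Dix}.

Let $\rho=\lim\pi_n$ and $\rho'=\lim\pi_n'$ belong to $\Sigma$. Let $\mu$ be a linear functional on $M_r(\C)\oplus M_r(\C)$ that vanishes on $(\rho\oplus\rho')(qAq)$. Lemma~\ref{lem-key}, applied to the functionals $\mu\circ(\pi_n\oplus\pi_n')$, shows that $\mu$ vanishes on $(\rho\oplus\rho')(x)$. Hence
\[
(\rho\oplus\rho')(D)=(\rho\oplus\rho')(qAq).
\]
It follows that irreducible representations of $D$ remain irreducible on $qAq$, and that inequivalent ones remain inequivalent. The Stone--Weierstrass theorem for type I $C^*$-algebras \cite[11.1.6]{Dix} says that a subalgebra with these two properties is the whole algebra. So $x\in qAq$.
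\end{proof}

\begin{lemma}\label{lem-lower}
The representations $T\mapsto T_\sigma$, for $\sigma\in\bigcup_{\pi\in\Omega}\mathcal R(\pi)$, separate the points of $C$. Consequently $\eta(\psi(T))\ge T$ for every positive matrix $T$ over $C$.
\end{lemma}

\begin{proof}
Suppose that $T$ vanishes in all these representations. Let $\sigma$ be regular, and let $v\in q\Ind\sigma$ be a unit vector. It defines a pure state of $qAq$. Since $\Omega$ is dense, this state is the weak$^*$ limit of states defined by unit vectors $v_n\in qH_{\pi_n}$, with $\pi_n\in\Omega$ \cite[3.4.1]{Dix}. The limit is nonzero, so the $\pi_n$ are bounded, by the first paragraph of the proof of Lemma~\ref{lem-key}.

Apply Proposition~\ref{prop-constant}(a) to $\langle v_n,\pi_n(g)v_n\rangle-\langle v,gv\rangle$, with $s_0=s_\sigma$. Lemma~\ref{lem-poles}, formula (\ref{eq-residue}) and Proposition~\ref{prop-radon} show that, along a subsequence,
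\[
\sum_{\sigma'\in\mathcal R(\pi_n),\ |s_{\sigma'}-s_\sigma|<\epsilon}\kappa(U_{\sigma'}v_n,U_{\sigma'}v_n)\longrightarrow\kappa(v,v)
\]
pointwise. As in Lemma~\ref{lem-key}, the associated functionals on $C$ converge too. Hence $\langle v,T_\sigma v\rangle=0$, and so $T_\sigma=0$ for all regular $\sigma$. For an arbitrary $\sigma\in\widehat B$, the operator $T_{\sigma_z}$ is weakly continuous in $z\in i\R$ by (\ref{eq-theta}), and so $T_\sigma=0$ as well. Thus $T=0$.

The inequality may now be checked on each $\sigma\in\mathcal R(\pi)$ with $\pi\in\Omega$, where it is clear from (\ref{eq-psi}).
\end{proof}

\subsection{The Main Theorem}

\begin{theorem}\label{thm-main}
Let $G$ be the group of points of a connected reductive group over a local field, and let $P=LN$ be a parabolic subgroup.
\begin{enumerate}[\rm (a)]
\item The inner product $\langle f_1^*,f_2^*\rangle=\psi(f_1\otimes f_2^*)$ makes $C^*_r(G/N)^*$ into a local adjoint of $C^*_r(G/N)$, with
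\[
\|\Phi_{X,Y}\|_\cb\le[W_G:W_L]^{1/2}\qquad\text{and}\qquad\|\Phi_{X,Y}^{-1}\|_\cb\le1 .
\]
\item Let $\langle\,,\rangle'$ be any compatible inner product with $\|\langle f^*,f^*\rangle'\|\ge\|f\|^2$ for all $f$. Then $\langle f^*,f^*\rangle'\ge\langle f^*,f^*\rangle$ in $C^*_r(G)$ for all $f$.
\item Every local adjunction between $C^*_r(G/N)$ and any correspondence satisfies
\[
\|\Phi_{A,B}\|\cdot\|\Phi_{A,B}^{-1}\|\ge[W_G:W_L]^{1/2}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Proposition~\ref{prop-psi} and Lemmas~\ref{lem-lower} and~\ref{lem-criterion}.

Let $\langle\,,\rangle'$ be as in (b). Given $f\in F$ and $\epsilon>0$, put $a=(\langle f^*,f^*\rangle'+\epsilon)^{-1/2}$ in the unitalization of $A$. Then $\|af\|^2\le\|a\langle f^*,f^*\rangle'a\|\le1$, so that $af\otimes(af)^*\le1$. Multiplying by $a^{-1}$ on both sides and letting $\epsilon\to0$, we get
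\begin{equation}\label{eq-order}
f\otimes f^*\le\eta(\langle f^*,f^*\rangle').
\end{equation}
Now let $\pi\in\widehat A$, and let $U_i\colon\pi\to\Ind\sigma_i$ be finitely many isometric intertwiners, with $\sigma_i\in\widehat B$ and with the $s_{\sigma_i}$ distinct. Functional calculus for the central unitaries $a_t$ gives mutually orthogonal central multipliers $0\le b_i\le1$ of $B$ with $\sigma_i(b_i)=1$. Since $\sum b_i^2\le1$, we have $\langle f^*,f^*\rangle'\ge\sum_i\langle(fb_i)^*,(fb_i)^*\rangle'$. Apply $\pi$, and use (\ref{eq-order}) for $fb_i$ in the representation $\Ind\sigma_i$. The result is
\begin{equation}\label{eq-minimal}
\pi(\langle f^*,f^*\rangle')\ge\sum\nolimits_iU_i^*(f\otimes f^*)_{\sigma_i}U_i .
\end{equation}
For $\pi\in\Omega$ we may take the $\sigma_i$ to be all the members of $\mathcal R(\pi)$. The right-hand side is then $\pi(\langle f^*,f^*\rangle)$. Since $\Omega$ is dense, this proves (b).

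For (c), use Theorem~\ref{thm-cch}, and rescale the inner product so that $\|\Phi_{A,B}^{-1}\|=1$. Then (\ref{eq-minimal}) holds. Choose $\nu\in i\mathfrak a_0^*$ taking $d$ distinct values on the orbit $W_GZ$. For $y\in W_G$, let $\sigma_y$ be the spherical summand of the representation of $L$ induced from the unramified character $y\nu$ of a minimal parabolic subgroup. It is tempered, and $s_{\sigma_y}=\nu(y^{-1}Z)$. Spherical functions are $W_G$-invariant in their parameter \cite{Helgason,Cartier}, so the $K$-fixed vectors of all the $\Ind\sigma_y$ generate the same $\pi\in\widehat A$. We thus obtain isometries $U_1,\dots,U_d$ as above.

Fix a unit vector $v\in H_\pi$. The linking algebra of $F$ acts irreducibly on $\Ind\sigma_i\oplus H_{\sigma_i}$. So Kaplansky's density theorem gives $f_i\in F$ with $\|f_i\|\le1$ and $\langle U_iv,(f_i\otimes f_i^*)_{\sigma_i}U_iv\rangle\ge1-\epsilon$. The element $f=\sum f_ib_i$ has norm at most one, while $\|\langle f^*,f^*\rangle'\|\ge d(1-\epsilon)$ by (\ref{eq-minimal}). Hence $\|\Phi_{A,B}\|^2\ge d$.
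\end{proof}

Every local adjunction yields a two-sided adjunction between categories of Hilbert space representations \cite[Section 3.4]{CCH2}. So, over every local field, tensor product with $C^*_r(G/N)^*$ is left and right adjoint to parabolic induction of tempered representations. We also obtain the following structural information.

\begin{corollary}\label{cor-range}
The kernel of the action $\eta\colon C^*_r(G)\to C$ is a direct summand of $C^*_r(G)$. The image consists of those $T\in C$ such that, for each $\pi\in\Omega$, the operator $U_\sigma^*T_\sigma U_\sigma$ is independent of $\sigma\in\mathcal R(\pi)$.
\end{corollary}

\begin{proof}
The bimodule map $\psi\circ\eta\colon A\to A$ is multiplication by a central multiplier $m$, which acts in $\pi\in\Omega$ as the integer $\#\mathcal R(\pi)$. So the spectrum of $m$ lies in $\{0,\dots,d\}$, and $A=mA\oplus\ker m$. Lemma~\ref{lem-lower} shows that $\ker\eta=\ker m$. The stated condition on $T$ is clearly necessary. Conversely, $\psi(T)$ lies in $mA$, where $m$ is invertible. If the condition holds, then $T=\eta(m^{-1}\psi(T))$ by (\ref{eq-psi}) and Lemma~\ref{lem-lower}.
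\end{proof}

We end with a comparison. For a real group, the structure theory of \cite{CCH1} decomposes $F$ into summands, and the inner product used in \cite{CCH2} is an average over a finite group on each of them. Formula (\ref{eq-psi}) is the corresponding sum over an orbit. So the two inner products differ by a positive constant on each summand, and our local adjoint is isomorphic to the correspondence $C^*_r(N\backslash G)$ of those papers.

\end{document}
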